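# K3 Surfaces with Involution, Analytic Torsion and Quadrics

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Ray and Singer [R-S] expressed the analytic torsion of a flat elliptic curve through the modular discriminant. Yoshikawa [Y1] proved a counterpart for K3 surfaces with an anti-symplectic involution, which for Enriques surfaces yields Borcherds's Φ-function. This paper gives a short proof of his theorem. We begin with its statement.

Let $M$ be a primitive hyperbolic 2-elementary sublattice of rank $r$ in the K3 lattice $L$, and put $N=M^\perp$. Let $I_M$ be the involution of $L$ equal to $1$ on $M$ and $-1$ on $N$. A K3 surface with involution $(X,\iota)$ has *type $M$* if $\iota^*=I_M$ in some marking. Its period lies in $\Omega_M^0=\Omega_M\setminus\mathcal D_M$, where
$$\Omega_M=\{[\eta]\in\mathbb P(N_{\mathbb C}):\langle\eta,\eta\rangle=0,\ \langle\eta,\bar\eta\rangle>0\}$$
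and $\mathcal D_M$ is the reduced union of the hyperplane sections $H_\delta=\delta^\perp$ for the roots $\delta\in N$, $\delta^2=-2$. Let $\Gamma(M)$ be the centralizer of $I_M$ in $O(L)$, and $\Gamma_M$ its image in $O(N)$. For an invariant Ricci-flat Kähler form $\omega$, set
$$\tau_M=\operatorname{vol}(X,\omega)^{\frac{14-r}{8}}\,\tau(X/\iota,\omega)\,\sqrt{\operatorname{vol}(X^\iota,\omega)\,\tau(X^\iota,\omega)}.\tag{1.1}$$
Here $\tau$ is the analytic torsion. Throughout, the volume of a disconnected curve means the *product* of the volumes of its components.

For a root $\delta\in N$ with reflection $s_\delta$, let $M'=\langle M\oplus\delta\rangle$ be the fixed lattice of $I_Ms_\delta$. It is the primitive closure of $M\oplus\mathbb Z\delta$, and $\Omega_{M'}=H_\delta$.

**Theorem 1.1** ([Y1, Theorem 1.1] for $r\le17$).

1. *The number $\tau_M$ does not depend on $\omega$. It defines a smooth $\Gamma_M$-invariant function on $\Omega_M^0$.*
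2. *There is an automorphic form $\varDelta_M$ for $\Gamma_M$ of weight $(r-6,4)$ with $\tau_M=\|\varDelta_M\|^{-1/4}$ and $\operatorname{div}\varDelta_M=\mathcal D_M$.*
3. *For every root $\delta\in N$, the regularized restriction of $\varDelta_M$ to $H_\delta$ is $\varDelta_{M'}$, up to a nonzero constant on each connected component.*

The terms are defined in §2.3. Our proof works for every $r$. As in [Y1], the definition of an automorphic form imposes no condition at the cusps; for such a condition when $r\ge18$, see [Y4].

The difficulty is the behavior of $\tau_M$ near $\mathcal D_M$, where $X$ acquires a node. In [Y1] it is determined by Monge–Ampère estimates, a heat parametrix on the Eguchi–Hanson space, and an example involving a Borcherds product. Part (3) then needs a study of codimension two strata. The published proof of (1) and (2) in [Y2] allows arbitrary Kähler metrics and uses Bismut's equivariant immersion formula [Bi], as does the generalization [Y5]. Maillot and Rössler [M-R] construct these forms by arithmetic Riemann–Roch and Lefschetz theorems. Explicit formulas, which rely on (2), are given in [Y3, M-Y].

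We compare the degenerating K3 surfaces with the quadrics $x_1^2+x_2^2+x_3^2=t^2x_0^2$, using the same metric near the node. The contribution of the node cancels in the difference of heat traces and is never computed. Smooth quadrics are all isomorphic, so the anomaly formula gives their torsion in a few lines. The same comparison for the minimal resolutions identifies the constant term. Parts (2) and (3) thus follow from one limit formula, Theorem 6.1.

Of the theory of Quillen metrics we use only the curvature and anomaly formulas for smooth families. We need no immersion formula, Monge–Ampère estimate, Borcherds product, compactification, or singularity worse than one node.

Several ideas are borrowed. That a node has a universal contribution, which can be read from an example, goes back to Bismut and Bost [B-B] and is used in [Y1, Y6]. Formula (3.4) is from [Y2]. Dai and Yoshikawa [D-Y] study torsion on resolutions with Eguchi–Hanson metrics. Scaling a differential to find an exponent is familiar from the Bergman tau function (cf. [K-K]). The contribution here is the simultaneous comparison of smoothing and resolution with quadrics.

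In §2 we construct the families, and in §3 we prove (1). We treat the quadrics in §4 and compare them with K3 surfaces in §5. The limit formula is proved in §6, and parts (2) and (3) in §7.

## §2. Families of 2-Elementary K3 Surfaces

### 2.1 Smooth fibers

We use the Torelli theorem and the surjectivity of the period map in the following form [H]. Let $p$ be a K3 period and $\kappa\perp p$ a real class with $\kappa^2>0$, such that no root is orthogonal to both. Then there is a unique marked K3 surface with period $p$ and Kähler class $\kappa$. A Hodge isometry taking a Kähler class to a Kähler class comes from a unique isomorphism. If $W(p)$ is the Weyl group of $L\cap p^\perp$, then $\pm W(p)$ acts simply transitively on the chambers of such $\kappa$.

Fix $\kappa\in M_{\mathbb R}$ with $\kappa^2>0$ and $L\cap\kappa^\perp=N$. For $p\in\Omega_M^0$ we obtain a marked surface $X_p$ with an involution $\iota$ inducing $I_M$. Marked K3 surfaces have no nontrivial automorphisms, so the Kuranishi families glue to a family of pairs $(X_p,\iota)$ over $\Omega_M^0$. It is locally projective. Let $\lambda_M$ be the line bundle with fibers $\det H^0(X_p^\iota,K_{X_p^\iota})$ and the $L^2$-metric.

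**Lemma 2.1.** *The isomorphism class of $(X_p,\iota)$ depends only on the $\Gamma_M$-orbit of $p$. The Hermitian bundle $\lambda_M$ is canonically independent of $\kappa$, and $\Gamma(M)$ acts on it.*

*Proof.* Given another choice $\kappa'$, let $w\in\pm W(p)$ take the chamber of $\kappa$ to that of $\kappa'$. Both chambers are $I_M$-stable, so $w$ commutes with $I_M$ by uniqueness. Hence $w$ induces an isomorphism of pairs.

Let $w_0\in\pm W(M)$ be the analogous element for the chambers cut out by the roots of $M$. Then $w=w_0$ unless $p$ is orthogonal to a root separating $w_0\kappa$ from $\kappa'$. Such roots are not in $M$, and they define a locally finite union of hypersurfaces. The two families are isomorphic outside this union. The resulting isometry of line bundles extends by Riemann's theorem. Finally, changing the marking by $\gamma\in\Gamma(M)$ replaces $(p,\kappa)$ by $(\gamma p,\gamma\kappa)$. ∎

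Every pair of type $M$ occurs in the family, since it has an invariant Kähler class as general as $\kappa$.

### 2.2 Nodal fibers

Let $H_\delta^0\subset H_\delta$ be the set of points orthogonal to no root of $N$ other than $\pm\delta$. We identify sections of $\mathcal L=\mathcal O_{\Omega_M}(-1)$ with relative holomorphic 2-forms, with norm $\|\eta\|^2=\langle\eta,\bar\eta\rangle$. Put
$$V_t=\{x\in\mathbb C^3:x\cdot x=t^2\},\qquad\theta=\frac{dx_1\wedge dx_2}{\sqrt8\,x_3}.$$

**Proposition 2.2.** *Over a neighborhood $B$ of $p_0\in H_\delta^0$, the pairs $(X_p,\iota)$ extend to a flat projective family with involution.*

1. *Each fiber over $p\in B\cap H_\delta$ has a single node. Its minimal resolution has type $M'$ and period $p$.*
2. *Over a disc transversal to $H_\delta$ at $p_0$, with a suitable coordinate $t$, the family is $\{V_t\}$ near the node $o$. There $\iota(x)=-x$ (type $(0,3)$) or $\iota(x)=(x_1,x_2,-x_3)$ (type $(2,1)$).*
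3. *A frame of $\mathcal L$ has the form $\eta=f\theta$ near $o$, with $f$ a unit. If $f(o)=1$, then $|\langle\eta,\delta\rangle|\sim c_0|t|$ for a universal $c_0>0$.*

*Proof.* Let $\tilde X$ have period $p_0$ and Kähler class $\kappa-\epsilon\delta$, with $\epsilon>0$ small. Then $\kappa$ is nef, and $\pm\delta$ are the only algebraic roots orthogonal to it. So $\delta$ is the class of a smooth rational curve $E$. The isometry $I_Ms_\delta$ fixes $\kappa$ and $\delta$. It therefore comes from an involution of $\tilde X$, which descends to the contraction $X_0$ of $E$.

We use the theorem of Burns and Wahl ([B-W]; see also [Mar]): the Kuranishi family of $\tilde X$ blows down to a deformation of $X_0$, and $\operatorname{Def}(\tilde X)\to\operatorname{Def}(X_0)$ is the quotient by $s_\delta$. Here $\operatorname{Def}(\tilde X)$ is viewed as an open set of K3 periods.

As $X_0$ has no vector fields, its involution acts on its Kuranishi family. The action on the base is induced by $I_Ms_\delta$, so it fixes the image of $\Omega_M$ pointwise. Thus the blown-down family over $B$ has a fiberwise involution, and (1) holds.

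On a smooth fiber this involution acts on $\delta^\perp$ as $I_M$, because $\delta^\perp\otimes\mathbb Q$ is spanned by cycles away from the node. So it acts on $L$ as $I_M$ or $I_Ms_\delta$. The latter is excluded because it moves every $p\in B\setminus H_\delta$. Integral classes of $M$ whose rays are close to that of $\kappa$ descend to relatively ample classes near $p_0$. Since $\kappa$ is a positive combination of finitely many of these, the family is projective and its smooth fibers are the $X_p$.

By the equivariant Morse lemma with parameters, the local equation is $x\cdot x=s(p)$, with $\iota$ diagonal. (The equation cannot be anti-invariant, since its Hessian is nondegenerate of odd rank.) Both $\eta$ and $\theta$ generate the dualizing sheaf, so $\eta=f\theta$ with $f$ a unit. From $\iota^*\theta=(\det\iota)\theta$ we get $\det\iota=-1$, which leaves the two stated types.

The vanishing sphere $\sqrt s\,S^2$ has self-intersection $-2$. In the Kuranishi family of $\tilde X$ it lies in a neighborhood retracting onto $E$, so its class is $\pm\delta$. Hence
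$$\langle\eta,\delta\rangle=\pm\sqrt s\,\Big(f(o)\int_{S^2}\theta+o(1)\Big),\qquad\Big|\int_{S^2}\theta\Big|=4\pi/\sqrt8.$$
Thus $s$ has a double zero on the disc, and we take $t=\sqrt s$. ∎

### 2.3 Automorphic forms

The fixed curves form a smooth family over $B$ in type $(0,3)$, where we disregard the isolated fixed point. In type $(2,1)$ they acquire one node, with equation $x_1^2+x_2^2=t^2$. Put $\nu=1$ if there is a node and it is non-separating, and $\nu=0$ otherwise. Put $\ell=-\log|t|^2$.

Let $\sigma$ be the wedge product of the normalized holomorphic differentials on $X_p^\iota$, taking the vanishing cycle as the last $A$-cycle if $\nu=1$. Then $\|\sigma\|^2=\det\operatorname{Im}\Pi$, where $\Pi$ is the period matrix.

By the classical degeneration formulas [F, Chapter III], $\Pi$ extends holomorphically, except for a term $(2\pi i)^{-1}\log t^2$ in the last diagonal entry when $\nu=1$. After deleting the last row and column in that case, its limit is the period matrix of the normalized fixed curve. That curve is $\tilde X^\iota$, apart from the component $E$ in type $(0,3)$. Consequently
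$$\|\sigma\|^2\sim(\ell/2\pi)^\nu\,\|\tilde\sigma\|^2\qquad(t\to0),\tag{2.1}$$
where $\tilde\sigma$ is the corresponding frame of $\lambda_{M'}$.

The frames $\sigma$ extend $\lambda_M$ to $\Omega_M^1=\Omega_M^0\cup\bigcup_\delta H_\delta^0$. By (2.1), the isometries of Lemma 2.1 extend as isomorphisms. This bundle is the pullback of the sheaf of Siegel modular forms of weight one used in [Y1]. There it is extended to $\Omega_M$ by direct image across the complement of $\Omega_M^1$, which has codimension at least two. So it suffices to construct sections over $\Omega_M^1$.

**Definition 2.3.** An *automorphic form of weight $(k,q)$* is a holomorphic section $\varDelta$ of $\mathcal L^k\otimes\lambda_M^q$ such that $\gamma^*\varDelta/\varDelta$ is locally constant of modulus one for every $\gamma\in\Gamma(M)$. Its pointwise norm $\|\varDelta\|$ is the Petersson norm.

This condition depends only on the image of $\gamma$ in $\Gamma_M$. On the stabilizer of either component of $\Omega_M$, the multipliers form a character.

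The rule $\sigma\mapsto\tilde\sigma$ identifies $\lambda_M^4|_{H_\delta^0}$ with $\lambda_{M'}^4$. It is canonical: it is pullback to the normalization if $\nu=0$, and the residue at the node, defined up to sign, if $\nu=1$. In the latter case it is the Siegel operator. View $\langle\cdot,\delta\rangle$ as a section of $\mathcal L^{-1}$. The *regularized restriction* of a form $\varDelta$ of weight $(k,4)$ vanishing on $H_\delta$ is the section
$$\big(\varDelta/\langle\cdot,\delta\rangle\big)\big|_{H_\delta^0}\quad\text{of}\quad\mathcal L^{k+1}\otimes\lambda_{M'}^4.$$

## §3. The Invariant and its Curvature

### 3.1 Quillen metrics

Let $Z$ be a compact Kähler manifold with a holomorphic isometry $\iota$ satisfying $\iota^2=1$. Let $\square_q=(\bar\partial+\bar\partial^*)^2$ on $(0,q)$-forms. Put $\zeta_q(s)=\operatorname{Tr}(\iota\,\square_q^{-s})$, omitting the kernel, and
$$\log\tau_\iota(Z)=-\sum_q(-1)^qq\,\zeta_q'(0).$$
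We write $\tau=\tau_{\rm id}$, so that $\tau(Z/\iota)^2=\tau(Z)\tau_\iota(Z)$. Let $\lambda_\pm$ be the determinant of the $(\pm1)$-eigenspace of $H^\bullet(Z,\mathcal O)$. The Quillen metric on $\lambda_+\otimes\lambda_-^{-1}$ is $\|\cdot\|_Q^2=\tau_\iota(Z)\|\cdot\|_{L^2}^2$. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and use the following two theorems.

**Curvature formula** ([B-G-S], [Ma, Theorem 2.12]). *Consider a smooth projective family with a fiberwise action of $\iota$, an invariant Kähler form, and cohomology of constant dimension. Its Quillen metric is smooth. The Chern form is the $(1,1)$-part of the fiber integral, over the fixed locus, of the equivariant Todd form $\operatorname{Td}_\iota$ of the relative tangent bundle.*

**Anomaly formula** ([B-G-S], [Bi, Theorem 2.5]). *For two invariant Kähler forms $\omega,\omega'$,*
$$\log\frac{\|\cdot\|_{Q,\omega'}^2}{\|\cdot\|_{Q,\omega}^2}=\int_{Z^\iota}\widetilde{\operatorname{Td}}_\iota(\omega,\omega'),$$
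*where Bott–Chern classes are normalized by $\tilde c_1(h,h')=\log(h'/h)$.*

Let $Y$ be a compact Kähler surface with $H^1(Y,\mathcal O)=0$, and $\iota$ an involution whose fixed locus is a smooth curve $C$, possibly empty. Put
$$R(Y,\omega)=\log\big[\operatorname{vol}(Y)\,\tau_\iota(Y)\,\operatorname{vol}(C)\,\tau(C)\big].$$
For a meromorphic 2-form $\eta$ whose divisor contains no component of $C$, put
$$S(Y,\eta,\omega)=R(Y,\omega)+\frac18\int_C\log|\eta|^2\,c_1(C,\omega),\qquad|\eta|^2=\frac{\eta\wedge\bar\eta}{\omega^2/2}.$$

**Lemma 3.1.** *Write $\omega'|_C=e^a\omega|_C$ and $\omega'^2=e^b\omega^2$. Then*
$$R(Y,\omega')-R(Y,\omega)=\frac18\int_C\big(a\,c_1(Y,\omega)+b\,c_1(C,\omega')\big),\tag{3.1}$$
$$S(Y,\eta,\omega')-S(Y,\eta,\omega)=-\frac18\sum_{y\in C}(\operatorname{div}\eta\cdot C)_y\,a(y).\tag{3.2}$$

*Proof.* The eigenbundles of $\iota$ split $TY|_C$ holomorphically and orthogonally into the tangent and normal bundles of $C$. Let $\xi,\xi'$ be their Chern forms. In degree four,
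$$\operatorname{Td}_\iota(Y)+\operatorname{Td}(C)=\frac{\xi}{1-e^{-\xi}}\Big(\frac1{1+e^{-\xi'}}+1\Big)=\frac{\xi(\xi+\xi')}8=\frac{c_1(C)c_1(Y)}8.\tag{3.3}$$
Add the anomaly formulas for $(Y,\iota)$ and $(C,{\rm id})$. The $L^2$-metrics on $H^2(Y,\mathcal O)$ and $H^1(C,\mathcal O)$ do not depend on $\omega$, and those on $H^0$ give the volumes. This proves (3.1).

Under the change of metric, $\log|\eta|^2$ decreases by $b$ and $c_1(C)$ decreases by $dd^ca$. So (3.2) follows from (3.1) and the Poincaré–Lelong formula $dd^c\log|\eta|^2=c_1(Y,\omega)+[\operatorname{div}\eta]$. ∎

### 3.2 The invariant

**Proposition 3.2.** *Theorem 1.1 (1) holds. For local holomorphic frames $\eta$ of $\mathcal L$ and $\sigma$ of $\lambda_M$, the function*
$$F_M(\eta,\sigma)=2\log\tau_M+\frac{r-6}4\log\|\eta\|^2+\log\|\sigma\|^2$$
*is pluriharmonic on $\Omega_M^0$.*

*Proof.* By (3.2), $S(X,\eta)=S(X,\eta,\omega)$ does not depend on $\omega$.

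Let $\omega$ be Ricci-flat. Then $\eta$ is parallel, so $\square_0$ and $\square_2$ are isospectral. Since $\zeta_1=\zeta_0+\zeta_2$, we get $\tau(X)=1$. Moreover $|\eta|^2=\|\eta\|^2/\operatorname{vol}(X)$, and $\chi(C)=2r-20$ by the Lefschetz formula. Substitution in (1.1) gives
$$2\log\tau_M=S(X,\eta)-\frac{r-10}4\log\|\eta\|^2.\tag{3.4}$$
Thus $\tau_M$ is independent of $\omega$. It is $\Gamma_M$-invariant by Lemma 2.1.

Locally on the base, compute $S$ with an invariant Kähler form on the total space. Then $S$ is smooth. Let $\pi_*$ denote integration over the fixed curves. The curvature formula and (3.3) give, with relative Chern forms,
$$-dd^c\big(R+\log\|\eta\|^2+\log\|\sigma\|^2\big)=\tfrac18\pi_*\big(c_1(C)c_1(X)\big)=\tfrac18dd^c\pi_*\big(\log|\eta|^2\,c_1(C)\big).$$
This says that
$$F_M=S(X,\eta)+\log\|\eta\|^2+\log\|\sigma\|^2\tag{3.5}$$
is pluriharmonic. ∎

## §4. Degeneration of Quadrics

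### 4.1 Metrics near the node

Let $\tilde V$ be the minimal resolution of $V_0$. The Eguchi–Hanson metrics [E-H, St] on $V_t$ and $\tilde V$ are $i\partial\bar\partial\varphi_t$ and the smooth extension of $i\partial\bar\partial\tilde\varphi_\epsilon$, where
$$\varphi_t=\sqrt{|x|^2+|t|^2},\qquad\tilde\varphi_\epsilon=\sqrt{|x|^2+\epsilon^2}+\epsilon\log\frac{|x|}{\sqrt{|x|^2+\epsilon^2}+\epsilon}.$$
We use these standard properties.

- Both potentials tend to $|x|$, which defines a flat metric on $V_0=\mathbb C^2/\pm1$.
- Each family consists of rescalings of one complete asymptotically conical metric, with curvature $O(\mathrm{dist}^{-6})$.
- One has $|\theta|=1$. This can be checked from the following formula for a potential $\varphi(v)$, $v=|x|^2$, on $V_t$:
$$|\theta|^{-2}=8v\varphi'\big(\varphi'+(v-|t|^4/v)\varphi''\big).$$

In type $(2,1)$ the fixed curves are also asymptotically conical. They are totally geodesic, so their total absolute curvature is finite, and it is independent of the scale.

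Let $X_t$ be the family over a disc in Proposition 2.2. Let
$$Q_t=\{x\cdot x=t^2x_0^2\}\subset\mathbb P^3$$
be the closure of $V_t$, with the involution of the same type. Let $Y_t$ stand for either family, and $\tilde Y$ for the minimal resolution of $Y_0$.

**Lemma 4.1.** *For small $t\ne0$ and $\epsilon>0$ there are invariant Kähler forms $\omega_t$ on $Y_t$ and $\tilde\omega_\epsilon$ on $\tilde Y$ that equal the Eguchi–Hanson forms on a fixed neck $\{|x|\le\rho\}$. Away from the node, they converge smoothly to the same Kähler form on $Y_0\setminus\{o\}$.*

*Proof.* Embed the family in the product of a projective space with the disc. In affine coordinates centered at $o$, compose the Fubini–Study potential $\log(1+|w|^2)$ with a smooth convex nondecreasing function that is constant near $0$ and is the identity beyond a small value. Restrict the resulting form to the family and average over $\iota$. This gives a closed semipositive form $\beta$ that vanishes near $o$ and is fiberwise positive outside a small ball.

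Choose a cutoff $\psi(|x|)$ in the coordinate neighborhood, equal to $1$ on a larger ball. For a large fixed $A$, take $A\beta+i\partial\bar\partial(\psi\varphi_t)$ and $A\beta+i\partial\bar\partial(\psi\tilde\varphi_\epsilon)$. ∎

The metrics on the quadrics are now fixed once and for all. When comparing two families we use the smaller $\rho$.

### 4.2 Torsion of the quadrics

**Proposition 4.2.** *The quantities $R(Q_t,\omega_t)+\frac14\log|t|^2$ and $R(\tilde Q,\tilde\omega_\epsilon)$ have finite limits as $t\to0$ and $\epsilon\to0$.*

*Proof.* Apply (3.1) to $\tilde\omega_{\epsilon_0}$ and $\tilde\omega_\epsilon$, with $\epsilon_0$ fixed. On the neck, $|\theta|=1$ gives $c_1(\tilde Q)=0$ and $b=0$. Off the neck the integrand converges. This proves the second assertion.

For the first, use the equivariant isomorphism $m_t:Q_1\to Q_t$, $(x_0:x)\mapsto(x_0/t:x)$. Compare a fixed invariant $\omega$ on $Q_1$ with $\omega'=m_t^*\omega_t$. In both types $C$ is a conic, so $\int_Cc_1(C)=2$.

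*Type $(0,3)$.* Here $C=\{x_0=0\}$. The map $m_t$ fixes $C$ and multiplies a normal coordinate by $1/t$. So $a$ and $b+\log|t|^2$ converge smoothly on $C$, and (3.1) gives the assertion.

*Type $(2,1)$.* Here $C=\{x_3=0\}$. The divisor of $\theta$ is $-2\{x_0=0\}$, and its support meets $C$ transversally at two points. At each of them $a+\log|t|^2$ converges. Since $m_t^*\theta=t\theta$, formula (3.2) gives
$$S(Q_t,\theta,\omega_t)=\tfrac14\log|t|^2+S(Q_1,\theta,\omega')=\big(\tfrac14-\tfrac12\big)\log|t|^2+\text{const}+o(1).$$
Finally $S-R$ converges, because its integrand vanishes on the neck. ∎

## §5. Reduction to the Quadrics

### 5.1 Heat kernels and eigenvalues

We treat smoothings and resolutions together, writing $t$ for either parameter. Let $(Z_t,P_t)$ be one of the following:

- the surface, with $P_t=\square_0$ or $\square_2$;
- the fixed curve, with $P_t=\square_0$ and $\iota={\rm id}$.

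For resolutions of type $(0,3)$ we omit the exceptional component of the fixed curve. Thus in type $(0,3)$ the neck of the curve is empty.

Let $m=\dim_{\mathbb R}Z_t$. The limit $Z_0$ is $Y_0$ or its normalized fixed curve. It is a closed Riemannian orbifold, isometric to $\mathbb R^m/\pm1$ near each point over $o$, and it is the same for the smoothing and the resolution.

On the neck, $P_t$ is half the scalar Laplacian. For $\square_2$ this holds in the parallel unit frame $\bar\theta$, on which $\iota$ acts by $-1$. Let $K_t(u,y,y')$ be the kernel of $e^{-uP_t}$. Let $K_t^V$ be the corresponding kernel on the complete Eguchi–Hanson space or its fixed curve.

We use the locality of heat kernels that follows from finite propagation speed [C-G-T]. For $0<u\le1$, the kernel is $O(e^{-c/u})$ at points a fixed distance apart, and has the usual asymptotic expansion at nearby points. The constants depend only on that distance and on the geometry in fixed balls about the two points. In particular they are uniform in $t$ when both points stay away from the node.

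**Lemma 5.1.** *Uniformly in $t$ and $0<u\le1$,*
$$K_t(u,y,y')-K_t^V(u,y,y')=O(e^{-c/u})\qquad(y,y'\in\{|x|\le\rho/2\}),\tag{5.1}$$
$$K_t(u,y,y)=O(u^{-m/2})\qquad(y\in Z_t).\tag{5.2}$$

*Proof.* On the neck, $K_t-K_t^V$ solves the scalar heat equation in each space variable, with zero initial value. It is $O(e^{-c/u})$ when $y\in\{|x|=\rho/2\}$ and $y'\in\{|x|=3\rho/4\}$, since both kernels are. The maximum principle, applied first in $y$ and then in $y'$, gives (5.1).

An asymptotically conical manifold of dimension $m\ge2$ satisfies $\|f\|_{m/(m-1)}\le c\|df\|_1$ for compactly supported $f$. Indeed, integration along rays and the Poincaré inequality on a compact core bound $\|f/(1+\mathrm{dist})\|_1$ by a multiple of $\|df\|_1$. One then sums the Sobolev inequalities on the core and the dyadic annuli.

Nash's argument [Da, §2.4] now bounds its heat kernel by $O(u^{-m/2})$ for all $u>0$. This bound is invariant under rescaling, so it holds uniformly for $K_t^V$. Hence (5.2) follows from (5.1) near the node, and from locality elsewhere. ∎

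**Lemma 5.2.** *On each eigenspace of $\iota$, the $j$-th eigenvalue of $P_t$ tends to the $j$-th eigenvalue of $P_0$. The corresponding normalized eigensections are uniformly bounded. Along subsequences, they converge smoothly away from the node to normalized eigensections of $P_0$.*

*Proof.* Points have zero capacity when $m\ge2$, so sections supported away from the node are dense in the form domain of $P_0$. Transplanting them to $Z_t$ and using min–max gives $\limsup\mu_j(t)\le\mu_j(0)$.

A normalized eigensection with eigenvalue $\mu$ satisfies $|f(y)|^2\le e^\mu K_t(1,y,y)$. So the first $j$ orthonormal eigensections are uniformly bounded by (5.2). By elliptic estimates, a subsequence of them converges smoothly away from the node.

The volume of $\{|x|\le a\}$ tends to zero with $a$ and $t$, so the limits are orthonormal. Being bounded, they have removable singularities in the orbifold charts and are eigensections of $P_0$. Therefore $\liminf\mu_j(t)\ge\mu_j(0)$. ∎

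### 5.2 Cancellation of the necks

Let $\zeta_t^\flat(s)$ be $\operatorname{Tr}(\iota P_t^{-s})$ with the lowest $\dim\ker P_0$ eigenvalues omitted.

**Lemma 5.3.** *For each of the three operators, the difference between $(\zeta_t^\flat)'(0)$ for the K3 family and for the quadric family converges. The limit is the same for smoothings and resolutions.*

*Proof.* Let $h_t(u)$ be the difference of the two traces $\operatorname{Tr}(\iota e^{-uP_t})$, with the same eigenvalues omitted. By Lemma 5.2 and (5.2), $h_t(u)\to h_0(u)$ for each $u>0$, and $h_t(u)=O(e^{-cu})$ uniformly for $u\ge1$.

For $u\le1$, split each full trace by a cutoff $\psi(|x|)$ supported in $\{|x|<\rho/2\}$ and equal to $1$ near $x=0$. By (5.1), the two parts containing $\psi$ cancel up to $O(e^{-c/u})$.

The parts containing $1-\psi$ have the usual equivariant heat expansion [B-G-V, Theorem 6.11], uniformly in $t$ and with convergent coefficients. It begins with $u^{-1}$, since the fixed locus is a curve. The omitted eigenvalues contribute a fixed integer plus $O(u)$. Hence
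$$h_t(u)=\alpha_t/u+\beta_t+O(u)$$
uniformly in $t$. Passing to the limit shows that $\alpha_t,\beta_t$ tend to the corresponding coefficients of $h_0$.

By the Mellin transform, the difference in question is
$$\int_0^1\Big(h_t(u)-\frac{\alpha_t}u-\beta_t\Big)\frac{du}u+\int_1^\infty h_t(u)\frac{du}u-\alpha_t-\Gamma'(1)\beta_t.$$
By dominated convergence this tends to the same expression for $h_0$, which depends only on the two limit orbifolds. ∎

**Proposition 5.4.** *The following limits are finite and equal:*
$$\lim_{t\to0}\Big[R(X_t,\omega_t)-R(Q_t,\omega_t)+\nu\log\frac\ell\pi\Big]=\lim_{\epsilon\to0}\Big[R(\tilde X,\tilde\omega_\epsilon)-R(\tilde Q,\tilde\omega_\epsilon)\Big].$$

*Proof.* We have $\log\tau_\iota(Y)=\zeta_0'(0)-\zeta_2'(0)$ on the surface and $\log\tau(C)=\zeta_0'(0)$ on the curve. The exceptional curves omitted in type $(0,3)$ are isometric, so their contributions cancel. By Lemma 5.3, it remains to account for the volumes and for any positive eigenvalues tending to zero.

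On the surfaces there are no such eigenvalues. Indeed, the kernels of $\square_0$ and $\square_2$ have dimensions $(1,1)$ on $X_t,\tilde X,X_0$, and $(1,0)$ on $Q_t,\tilde Q,Q_0$. On the curves, the kernel counts components. Its dimension jumps only in the smoothing of a separating node, and then by one. In every other case the volumes converge componentwise.

Suppose then that a component splits into pieces of areas $v_1,v_2$, and let $\mu_t$ be its first positive eigenvalue. We claim that
$$\mu_t\sim\frac\pi\ell\Big(\frac1{v_1}+\frac1{v_2}\Big).\tag{5.3}$$
By Lemma 5.2, a real normalized eigenfunction converges along subsequences to constants $a_1,a_2$ on the two pieces. They satisfy $\sum a_iv_i=0$ and $\sum a_i^2v_i=1$, so $(a_1-a_2)^2=1/v_1+1/v_2$.

The neck $(x_1+ix_2)(x_1-ix_2)=t^2$ is conformally a cylinder of circumference $2\pi$ and length $\ell+O(1)$. Dirichlet energy is conformally invariant, and $\square_0$ is half the Laplacian. The Cauchy–Schwarz inequality along the cylinder therefore gives the lower bound in (5.3). For the upper bound, take the function equal to $a_1,a_2$ off the neck and linear along it. Subtract its mean, which is $o(1)$, and apply min–max.

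By (5.3), the volume and the small eigenvalue together contribute to $R$ the amount
$$\log\frac{v_1+v_2}{\mu_t}+o(1)=\log(v_1v_2)+\log\frac\ell\pi+o(1).$$
This exceeds the corresponding contribution for the resolution by $\log(\ell/\pi)+o(1)$.

In type $(2,1)$ the conic in $Q_t$ always splits. Its excess cancels that of the K3 family when $\nu=0$, and is compensated by the stated term when $\nu=1$. In type $(0,3)$ there is no excess. ∎

## §6. The Limit of $\tau_M$ at the Discriminant

Let $\sigma,\tilde\sigma$ be the frames of §2.3.

**Theorem 6.1.** *Along any disc transversal to $H_\delta$ at $p_0\in H_\delta^0$,*
$$\lim_{t\to0}\Big[F_M(\eta,\sigma)+\frac14\log|\langle\eta,\delta\rangle|^2\Big]=F_{M'}(\eta,\tilde\sigma)(p_0)+c,$$
*where $c$ depends only on the type of the node and on $\nu$.*

*Proof.* Multiplying $\eta$ by a constant changes both sides equally, since $M'$ has rank $r+1$. So we may assume $\eta=f\theta$ with $f(o)=1$.

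On the neck, $\log|\eta|^2=\log|f|^2=O(|x|)$, and the fixed curves have bounded total absolute curvature. The part of $\int_C\log|\eta|^2c_1(C)$ over $\{|x|\le a\}$ is therefore $O(a)$, uniformly for both the smoothing and the resolution. It follows that $S-R$ has the same finite limit for $(X_t,\omega_t)$ and $(\tilde X,\tilde\omega_\epsilon)$.

Now $S(\tilde X,\eta)$ is independent of $\epsilon$. Propositions 4.2 and 5.4 give
$$S(X_t,\eta)+\frac14\log|t|^2+\nu\log\frac\ell\pi\longrightarrow S(\tilde X,\eta)+c',$$
where $c'$ is the difference of the two limits in Proposition 4.2. Substitute this in (3.5), and use (2.1) and Proposition 2.2 (3). We obtain the assertion with $c=c'-\nu\log2+\frac12\log c_0$. ∎

## §7. The Automorphic Form and its Restrictions

*Proof of Theorem 1.1 (2).* Near a point of $H_\delta^0$, the function
$$G=F_M(\eta,\sigma)+\tfrac14\log|\langle\eta,\delta\rangle|^2$$
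is pluriharmonic off $H_\delta$. By Theorem 6.1 it extends harmonically on each transversal disc. The Poisson formula on a family of parallel discs shows that the extension is smooth, hence pluriharmonic.

Write $-4G=\log|g|^2$ with $g$ a holomorphic unit, and put
$$\varDelta=g\,\langle\eta,\delta\rangle\,\eta^{r-6}\otimes\sigma^4.\tag{7.1}$$
Then $\|\varDelta\|^2=\tau_M^{-8}$ off $H_\delta$, and $\operatorname{div}\varDelta=H_\delta$. Near a point of $\Omega_M^0$, do the same with $G=F_M$ and without the factor $\langle\eta,\delta\rangle$.

These local sections have equal norms, so they differ by constants of modulus one. Each component of $\Omega_M^1$ is simply connected, being the complement of an analytic set of codimension at least two in a contractible domain. After multiplication by such constants, the sections therefore glue to a section $\varDelta_M$ with the required norm and divisor.

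For $\gamma\in\Gamma(M)$, the invariance of $\tau_M$ shows that the holomorphic function $\gamma^*\varDelta_M/\varDelta_M$ has modulus one. It is therefore locally constant. ∎

*Proof of Theorem 1.1 (3).* By (7.1), the regularized restriction is locally $g\,\eta^{r-5}\otimes\tilde\sigma^4$. By Theorem 6.1, its squared norm on $H_\delta^0$ is
$$e^{-4c}\,e^{-4F_{M'}}\,\|\eta\|^{2(r-5)}\|\tilde\sigma\|^8=e^{-4c}\,\tau_{M'}^{-8}=e^{-4c}\,\|\varDelta_{M'}\|^2.$$
The type of the node and $\nu$ are locally constant on $H_\delta^0$, and hence so is $c$. The quotient of the regularized restriction by $\varDelta_{M'}$ is thus holomorphic with locally constant nonzero modulus, so it is locally constant. Since $H_\delta^0$ is connected and dense in each component of $H_\delta$, the assertion follows. ∎
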